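# The Woronowicz exterior algebra of $S_N$ is quadratic through degree 13

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majid proved that the Woronowicz exterior algebra of the 2-cycle calculus on $S_N$ agrees with its quadratic cover in degrees at most 3, and conjectured that they always agree. Zhang recently showed by computer that they differ in degree 14 when $N\ge6$. We prove that they agree in every degree at most 13, for every $N$. The same holds for the Fomin–Kirillov algebra and its Nichols quotient. Thus, for every $N\ge6$, the first non-quadratic relation has degree exactly 14.

## 1. Introduction

Work in characteristic zero. Let $V$ have a basis $e_a$ indexed by the transpositions of $S_N$, with braiding $\Psi(e_a\otimes e_b)=e_{aba^{-1}}\otimes e_a$. The Woronowicz exterior algebra $\Lambda^w_N$ is the quotient of $T(V)$ by the kernels of the braided antisymmetrizers. Equivalently, it is the Nichols algebra of $(V,-\Psi)$. Its quadratic cover is $\Lambda_N=T(V)/(\ker(1-\Psi))$.

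The Fomin–Kirillov algebra $\mathcal E_N$ [FK] is likewise the quadratic cover of a Nichols algebra $\mathcal B_N$. So there are surjections, defined over $\mathbb Q$,
$$\Lambda_N\to\Lambda_N^w,\qquad \mathcal E_N\to\mathcal B_N. \tag{1}$$
By Vendramin's twist equivalence [Ve], the two underlying braided vector spaces give isomorphic braid group representations. Hence the two kernels have the same dimension in each degree.

**Previous results.**

* Majid [Ma, Theorem 3.2] proved that the first map is bijective in degrees at most 3, and conjectured this in all degrees. Milinski and Schneider [MS] raised the corresponding question for Nichols algebras.
* The maps are bijective for $N\le5$, by work of Milinski–Schneider, Graña and García–García Iglesias; see [MS, GGI].
* For $N\ge6$ all four algebras are infinite-dimensional [AAHLRV].
* Zhang [Zh] disproved the conjecture for $N\ge6$ by computing a nonzero primitive element of degree 14 in $\mathcal E_6$. In lower degrees he considered the identity component of a certain subalgebra of $\mathcal E_6$. There he excluded primitive elements of degree below 12, and $S_5$-invariant ones of degree 12.

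To my knowledge, the first degree in which (1) fails to be injective had not been determined. We determine it.

**Theorem.** *For every $N$, both maps in (1) are bijective in all degrees $d\le13$.*

Equivalently, the self-pairing of $\mathcal E_N$ is nondegenerate through degree 13. By Zhang's example, **the bound 13 is optimal for every $N\ge6$**. His example is used only for this last assertion.

**Method.** Kapranov and Schechtman [KS] express the relations of a Nichols algebra through intersection cohomology. Chang [Ch] studied this cohomology for $N\le5$, using smooth spaces of branched covers built from prehomogeneous vector spaces. For general $N$ we use Deopurkar's singular spaces of covers [De]. This reduces the problem to bounding the intersection cohomology of deformation spaces of curve singularities. The main new tool is Lemma 4.2, which gives such bounds by attaching a line to the curve.

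## 2. Reduction to curve singularities

### 2.1. Conventions

Spaces are over $\mathbb C$ and sheaves have rational coefficients. Intersection complexes $IC$ are normalized to begin in degree 0. On a reducible space we take the direct sum over the components. Intersection complexes are compatible with smooth pullback, products and finite direct image.

Two germs are *equivalent* if they become isomorphic after multiplication by smooth germs. By Artin approximation, this can be checked on completions.

The decomposition theorem has the following consequence.

**(D)** Let $p:X'\to X$ be proper, and suppose each component of $X$ is the generically finite image of a component of $X'$. Then the stalk $IC_{X,x}$ is a direct summand of $R\Gamma(p^{-1}(x),IC_{X'})$.

For a constructible set $\Sigma$ with a constructible function $s:\Sigma\to\mathbb N\cup\{-\infty\}$, put
$$w(\Sigma)=\max_{j\ge0}\bigl(j+2\dim\{s=j\}\bigr),\qquad \dim\emptyset=-\infty.$$
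If $s$ is the top nonzero degree of the stalks of a complex $K$ on a variety $\Sigma$, then
$$H^i_c(\Sigma,K)=0\quad\text{for } i>w(\Sigma). \tag{2}$$

### 2.2. Invariants

A *singularity* is the completed local ring $(R,\mathfrak m)$ of a point on a reduced curve. Write its normalization as $\tilde R=\prod_{i=1}^\ell\mathbb C[[z_i]]$, with radical $\mathfrak n$. For $\mu\in\mathbb Z_{>0}^\ell$ put $z^\mu=(z_i^{\mu_i})_i$ and $I_\mu=z^\mu\tilde R$.

Define the vector $\nu$ of branch multiplicities by $\mathfrak m\tilde R=I_\nu$, and set
$$m=|\nu|,\qquad \rho=m-\ell,\qquad c=\dim I_\nu/\mathfrak m,\qquad g=\dim\mathfrak n/\mathfrak m=\rho+c,$$
$$d_R=2m-2+\rho+2c.$$

Take the union of the smoothing components of a versal deformation of $R$. Let $s(R)$ be the top nonzero degree of the stalk of its intersection complex at the origin. Put $s(R)=-\infty$ if $R$ is not smoothable. For a reduced curve $C$, let $s(C)$ be the sum of $s$ over its singular points.

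Let $F(\mu,g)$ be the projective variety of subalgebras $R=\mathbb C+\mathfrak m\subset\tilde R$ with $z^\mu\in\mathfrak m\subset\mathfrak n$ and $\dim\mathfrak n/\mathfrak m=g$. Each such $R$ is free of rank $n=|\mu|$ over $\mathbb C[[z^\mu]]$. Its discriminant has order
$$d=2(g+\ell-1)+n-\ell=d_R+n-m. \tag{3}$$
We call $d$ the *discriminant order* of $F(\mu,g)$.

### 2.3. Spaces of covers

Let $\mathcal Y$ parametrize finite flat covers $C\to\mathbb P^1$ of degree $n$, with branch divisor of degree $b$ and with an unramified, labelled fibre over $\infty$. By [De, Theorem A], the branch map $\pi:\mathcal Y\to\operatorname{Sym}^b\mathbb A^1$ is proper. The labelling removes automorphisms, so $\mathcal Y$ is an algebraic space. Let $Y$ be the closure of the simply branched covers, and extend $IC_Y$ by zero to $\mathcal Y$.

Deforming a cover amounts to deforming the germs of $C$ above the branch points and lifting the coordinate $t$ of $\mathbb A^1$. So $\mathcal Y$ is formally smooth over the product of the deformation spaces of the singularities of $C$. Smooth covers deform to simply branched ones. Hence the stalk of $IC_Y$ at $C$ has top degree $s(C)$.

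A cover with a given branch divisor consists of a monodromy representation and, at each branch point, an order in the normalization. An order is a product of local rings. So each fibre of $\pi$ is topologically a finite disjoint union of products of varieties $F(\mu,g)$. At each branch point, the discriminant orders of the factors add up to the multiplicity of that point in the divisor.

In particular, every $F(\mu,g)$ occurs as an open and closed piece of a fibre over a divisor
$$D=d\cdot0+(\text{distinct other points}).$$

**Proposition 2.1.** *Let $d\ge3$. The space of minimal relations of $\Lambda_N^w$ in degree $d$ is a direct sum of stalks $\mathcal H^{d-2}IC(\mathcal L)_0$ on $\operatorname{Sym}^d\mathbb A^1$. Here $\mathcal L$ is the permutation local system of a braid orbit of $d$-tuples of transpositions generating some $S_n$, with $n\le N$.*

*If the product of such a tuple has cycle type $\mu$, then $\mathcal H^jIC(\mathcal L)_0$ is a direct summand of $H^j(F(\mu,g),IC_Y)$, where $g$ is given by (3).*

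*Proof.* Let $\mathcal L_d$ be the local system on configuration space given by the Hurwitz action on all $d$-tuples of transpositions in $S_N$. The theorem of Kapranov and Schechtman ([KS, Corollary 3.3.5], in the form stated in [Ch, §1.1]) says that
$$\operatorname{Ext}^{d-j,d}_{\Lambda^w_N}(\mathbb Q,\mathbb Q)^\vee\cong H^j(\operatorname{Sym}^d\mathbb A^1,IC(\mathcal L_d)).$$
By scaling, the right side is the stalk at $d\cdot0$. Minimal relations correspond to $j=d-2$.

A tuple partitions $\{1,\dots,N\}$ into orbits. Suppose the nontrivial orbits carry $d_1,\dots,d_q$ transpositions. The corresponding summand of $IC(\mathcal L_d)$ is the direct image of an external product under the finite map $\prod\operatorname{Sym}^{d_i}\to\operatorname{Sym}^d$. By translation invariance and the support condition, its stalk vanishes above degree $\sum\max(0,d_i-2)$. This is at most $d-3$ when $q\ge2$, which proves the first assertion.

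For the second, append transpositions to a tuple of the orbit to make its product 1. Append none if it is already 1. Over a small neighbourhood of a divisor $D$ as above, the orbit then gives a component of the space of simply branched covers.

By properness, the preimage of this neighbourhood splits according to the pieces of $\pi^{-1}(D)$. Our covers are connected over a disc about 0. So their component belongs to a piece whose order at 0 is local, and this piece is $F(\mu,g)$. The decomposition theorem finishes the proof. ∎

By (2), an estimate $w(F(\mu,g))\le d-3$ rules out relations. For $d\le13$ we shall prove this estimate with three exceptions, and treat those directly.

## 3. Multiplicity at most five

Put $\kappa_1=\kappa_2=0$, $\kappa_3=\frac16$, $\kappa_4=\frac14$ and $\kappa_5=\frac13$.

**Lemma 3.1.** *If $n=|\mu|\le5$, then $w(F(\mu,g))\le2\lfloor\kappa_nd\rfloor$.*

*Proof.* For $n\le2$ there is at most one ring, and it is planar, so $s=0$.

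For $n=3,4,5$ let $(G_n,V_n)$ be the prehomogeneous space of binary cubics, of pairs of ternary quadrics, or of quadruples of alternating $5\times5$ matrices. The generic stabilizer is $S_n$. The discriminant $\Delta$ has degree $\dim V_n=\dim G_n=4,12,40$ respectively. So, up to a scalar, $\Delta(v)$ is the determinant of the infinitesimal action $\mathfrak g_n\to V_n$ at $v$. We use three known results.

1. The stack of maps $\mathbb P^1\to[V_n/G_n]$ landing generically in the open orbit, with discriminant of degree $b$, is smooth and is proper over $\operatorname{Sym}^b\mathbb P^1$. It maps to Deopurkar's stack, isomorphically over the simply branched covers [Ch, §§1.1, 1.3]. This gives a resolution $p:\tilde Y\to Y$.
2. The largest root of the $b$-function of $\Delta$ is $-\frac56,-\frac34,-\frac23$ respectively. See the table in [Ki, Appendix]; the last case is due to Ozeki and Yano. Hence the log canonical threshold satisfies $\operatorname{lct}(\Delta)\ge1-\kappa_n$ [Ko, Theorem 10.6].
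3. The jets along which $\Delta$ vanishes to order at least $d$ have codimension at least $d\cdot\operatorname{lct}(\Delta)$ [Mu].

Put $F=F(\mu,g)$. By (D), $s(R)\le2\dim p^{-1}(R)$, so $w(F)\le2\dim p^{-1}(F)$.

A point of $p^{-1}(F)$ gives a $G_n[[t]]$-orbit of arcs $v\in V_n[[t]]$ with $\operatorname{ord}\Delta(v)=d$. This orbit determines the point up to finitely many gluings over the punctured disc. By Hensel's lemma, applied to the orbit map, the orbit is determined by $v$ modulo $t^{2d+1}$.

Étale locally we therefore have a map from $p^{-1}(F)$ to $V_n[t]/t^{2d+1}$ under which each orbit of $G_n(\mathbb C[t]/t^{2d+1})$ has finite preimage. The orbits that it meets have codimension $d$, since the cokernel of the infinitesimal action has length $d$. Thus $d-\dim p^{-1}(F)\ge(1-\kappa_n)d$. ∎

For $n=3,4$, Chang obtains these fibre dimensions from Igusa zeta functions.

For a singularity with $2\le m\le5$, put $\beta(R)=2\lfloor\kappa_md_R\rfloor$. The integer $d_R-\beta(R)$ equals $d_R\ge 2+2c$ if $m=2$. It is at least $(8+2c)/3$ if $m=3,4,5$. Consequently
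$$\beta(R)\le d_R-3\quad\text{if }d_R\ge3, \tag{4}$$
$$\beta(R)\le d_R-c-2\quad\text{if }c\le4\text{ or }m=2. \tag{5}$$

Let $G=\prod\operatorname{Aut}\mathbb C[[z_i]]$. The subalgebras with given $g$ all contain a fixed power of $\mathfrak n$, so $G$ acts on them through an algebraic group. It preserves $\nu$, $c$ and $s$.

**Lemma 3.2.** *Let $\Theta$ be a $G$-stable constructible set of singularities with fixed $\nu$ and $g$. If $n=|\mu|>m$, then*
$$w(\Theta\cap F(\mu,g))\le w(\Theta\cap F(\nu,g))+2\min(c,n-m-1).$$
*Moreover, the number $o(R):=\dim(GR\cap F(\nu,g))$ equals $\dim GR-c$.*

*Proof.* Partition $\Theta\cap F(\mu,g)$ into sets $\Sigma$ on which $s$ and $c_\mu=\dim I_\mu/(I_\mu\cap\mathfrak m)$ are constant. The orbit $Gz^\mu$ is the open set of generators of $I_\mu$. Working modulo a high power of $\mathfrak n$, count in two ways the pairs $(R,f)\in G\Sigma\times Gz^\mu$ with $f\in R$. This gives
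$$\dim(G\Sigma\cap F(\mu,g))=\dim G\Sigma-c_\mu.$$
The same count for $\nu$ gives $\dim(G\Sigma\cap F(\nu,g))=\dim G\Sigma-c$, and also the formula for $o(R)$. Finally,
$$c-c_\mu=\dim I_\nu/(I_\mu+\mathfrak m)\le\min(c,n-m-1),$$
because $\mathfrak m\not\subset I_\mu$. ∎

**Corollary 3.3.** *If $3\le d\le13$, the locus $m\le5$ in $F(\mu,g)$ has $w\le d-3$.*

*Proof.* For $m=1$ we have $w=0$. For $n=m$, use Lemma 3.1 and (4). For $n>m\ge2$, the bound $d_R\le13$ allows us to use (5). Lemmas 3.1 and 3.2 then give
$$w\le\beta(R)+c+(n-m-1)\le d_R+n-m-3=d-3.\qquad∎$$

## 4. Attaching a line

Let $R$ be a non-regular singularity, and put $E=\{y\in\tilde R:y\mathfrak m\subset\mathfrak m\}$. Then $E=\operatorname{Hom}_R(\mathfrak m,R)$ and $E/R=\operatorname{Ext}^1_R(\mathbb C,R)$. The dimension $\tau$ of $E/R$ is the Cohen–Macaulay type of $R$.

Choose a reduced projective curve $C$ whose only singular point $x$ has completed local ring $R$. For $y\in E$, let $C_y$ be obtained by gluing the partial normalization defined by $E$ to a projective line, along the map $y:\operatorname{Spec}(E/\mathfrak m)\to\mathbb A^1$. Along the affine part of the line it is described by the ring
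$$\{(u,f)\in E\times\mathbb C[z]:u\equiv f(y)\bmod\mathfrak m\}. \tag{6}$$
Up to isomorphism, $C_y$ is unchanged by adding an element of $R$ to $y$, or by rescaling $y$.

If $y\in\mathfrak n$, then $C_y$ has the single singularity
$$R_y=\mathfrak m\oplus\mathbb C[[(y,z)]]\subset\tilde R\times\mathbb C[[z]].$$
For $y=0$ we write $R\vee L$. This is $R$ with a transverse line added.

Conversely, let $R'$ be a singularity with a smooth branch, with coordinate $z$. Let $\mathfrak m$ be the ideal of functions vanishing on that branch, and put $R=\mathbb C+\mathfrak m$. We say that $R$ is obtained by *contracting* the branch. If $R$ is non-regular, then $R'=R_y$ for any $y$ with $(y,z)\in R'$.

Let $\mathcal C\to S$ be an algebraic versal deformation of $C$, with relative dualizing sheaf $\omega$. Put $\mathbb V=\operatorname{Spec}_{\mathcal C}\operatorname{Sym}\omega$. The next lemma adapts Knudsen's stabilization construction [Kn].

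**Lemma 4.1.** *The fibre of $\mathbb V$ over $x$ is $E/R$. There is a flat family of curves over $\mathbb V$ which, at each $y\in E/R$, has fibre $C_y$ and is versal for its singularities. The smooth members correspond to the nonzero vectors over smooth fibres of $\mathcal C\to S$.*

*Proof.* A $T$-point of $\mathbb V$ consists of a map $T\to S$, a section $\sigma$ of $\mathcal C_T$, and a map $\omega\to\sigma_*\mathcal O_T$. Duality gives $R\mathcal Hom(\omega,\omega)=\mathcal O$ and $R\mathcal Hom(\sigma_*\mathcal O_T,\omega)=\sigma_*\mathcal O_T[-1]$. Hence
$$\operatorname{Hom}(\omega,\sigma_*\mathcal O_T)=\operatorname{Ext}^1(\sigma_*\mathcal O_T,\mathcal O).$$
So the last datum is an extension $0\to\mathcal O\to M\to\sigma_*\mathcal O_T\to0$. Put $\mathcal C'=\operatorname{Proj}\operatorname{Sym}M$, with projection $q$ to $\mathcal C_T$.

Locally $M$ is given by a homomorphism $\phi:\mathcal I\to\mathcal O$, where $\mathcal I$ is the ideal of $\sigma$. There is then an exact sequence
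$$0\to\mathcal I[W,Z]\xrightarrow{\,Z-W\phi\,}\mathcal O[W,Z]\to\operatorname{Sym}M\to0. \tag{7}$$
The first map stays injective modulo $W$. So $W$ is a nonzerodivisor on $\operatorname{Sym}M$, and the quotient is $\mathcal O_T$ in each positive degree. Therefore $\mathcal C'$ is flat over $T$. The Cartier divisor $p=\{W=0\}$ is a section in the smooth locus, and $Z$ trivializes its normal bundle.

Sequence (7) also gives $Rq_*\mathcal O=\mathcal O$ and $Rq_*\mathcal O(p)=M$. At the point $y$, the chart $W=1$ has the ring $R\oplus\mathbb CZ\oplus\mathbb CZ^2\oplus\cdots$. This is (6), via $Z\mapsto(y,z)$.

Conversely, take a deformation of $C_y$ over an Artin ring, together with a section $p$ and a trivialization of its normal bundle. The higher direct images vanish on the closed fibre. So $q_*\mathcal O$ and $q_*\mathcal O(p)$ are flat and commute with base change. They give a deformation of $C$ with a section and an extension $M$. The natural map to $\operatorname{Proj}\operatorname{Sym}M$ is an isomorphism on the closed fibre, hence an isomorphism by flatness.

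The two constructions are inverse. Forgetting $p$ and the trivialization is formally smooth, and so is passing from a reduced curve to its singularities. This proves versality.

Finally, at a smooth point of a curve, the construction leaves the curve unchanged if the vector is nonzero, and attaches a line otherwise. At a singular point it always attaches a line. ∎

Let $P$ be the projective space of lines in $E/R$, equipped with the function $y\mapsto s(C_y)$.

**Lemma 4.2.**

(a) *We have $s(R\vee L)\le w(P)$.*

(b) *If $\tau\ge2$ and $Z\subset P$ is finite, then $s(R)\le w(P\setminus Z)-2$.*

*Proof.* Let $\mathbb V^\circ$ be the closure of the part of $\mathbb V$ over smooth curves, and let $\mathbb P^\circ$ be its projectivization. By Lemma 4.1, the stalks of their intersection complexes at $y$ have top degree $s(C_y)$.

(a) Apply (D) to the proper birational map from the total space of $\mathcal O_{\mathbb P^\circ}(-1)$ to $\mathbb V^\circ$. Its fibre over $(x,0)$ lies in $P$.

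(b) Choose $\tau$ generators of $\omega$ on a neighbourhood of $x$ in $\mathcal C$, and restrict to that neighbourhood. They define a morphism $\mathbb P^\circ\to P$ which is the inclusion on the fibre over $x$.

Let $\eta$ be a general linear combination of the generators. Let $H\subset P$ be the corresponding hyperplane, and let $\mathcal D\subset\mathbb P^\circ$ be its preimage. By generic transversality, $IC_{\mathcal D}$ is the restriction of $IC_{\mathbb P^\circ}$. Also $H$ avoids $Z$ and cuts each stratum properly. Hence $w(H)\le w(P\setminus Z)-2$.

The form $\eta$ is nonzero on each branch of $C$ at $x$. So $Q=\omega/\eta\mathcal O$ is flat over $S$ near $x$, and $x$ is isolated in the central fibre of its support. Since $\tau\ge2$, we have $Q_x\ne0$. After an étale base change and shrinking, the support of $Q$ is therefore finite and surjective over $S$, with central fibre $\{x\}$.

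The space $\mathcal D$ lies over this support and coincides with it over smooth curves. Thus $\mathcal D$ is proper over $S$ and covers every smoothing component generically finitely. Its central fibre lies in $H$. Now (D) and (2) give $s(R)\le w(H)$. ∎

## 5. Multiplicities six and seven

If $m\ge6$ and $d_R\le13$, then one of the following holds:
$$m=6,\ c=0,\ \rho\le3;\qquad m=6,\ c=1,\ \rho\le1;\qquad m=7,\ c=0,\ \rho\le1. \tag{8}$$

### 5.1. Singularities with $c\le1$

If $c=0$, then $R=\mathbb C+I_\nu$ and $o(R)=0$.

Suppose $c=1$, and let $t\in\mathfrak m$ generate $I_\nu$. Since $t$ kills $I_\nu/\mathfrak m$, we have $I_\nu^2\subset\mathfrak m$. So $\mathfrak m=t\ker\lambda$, for a linear form $\lambda$ on $\tilde R$ vanishing on $\mathbb C+t\tilde R$.

Let $k=k(R)\ge2$ be the colength of the largest ideal of $\tilde R$ in $\ker\lambda$. Write $k=\sum k_i$ according to the branches, so that $0\le k_i\le\nu_i$. Call branch $i$ *active* if $k_i>0$. We record three facts.

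**Dimension.** The members of $F(\nu,g)$ with multiplicity vector $\nu$ and given $k$ form a set of dimension at most $k-2$. The vector fields $z_i^{j+1}\partial_{z_i}$, for $0\le j<k_i$, move the form on $I_\nu$ defining $\mathfrak m$ in $k$ independent directions. So $\dim GR\ge k-1$, and therefore
$$o(R)=k-2. \tag{9}$$

**Embedding dimension and type.** The product of $tu$ and $tv$ in $R/tR$ is given by $\lambda(uv)$. This bilinear form has rank $k-2$ on $\ker\lambda$. So for $k\ge3$, the ring $R$ has embedding dimension $m-1$ and type $m+1-k$.

**Contraction.** Contracting an inactive smooth branch writes $R=R'\vee L$, where $R'$ has multiplicity $m-1$ and the same $c,\rho,k$. If $k\ge3$, contracting an active smooth branch writes $R=R'_y$ with $y\notin R'$. In that case $R'$ has multiplicity $m-1$, $c=1$ and $k(R')=k-1$.

Call $R$ *exceptional* if $m=6$, $c=1$, $\rho\le1$ and $k\ge5$.

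### 5.2. A local model

Let $\mathcal G$ be the affine cone over $\operatorname{Gr}(2,5)$. Its intersection complex has stalk at the vertex equal to the primitive cohomology of the Grassmannian. This is $\mathbb Q$ in degrees 0 and 4, and zero otherwise.

Let $X_k=\mathbb C+\{u\in\mathfrak n:\sum u_i'(0)=0\}$ be the elliptic singularity with $k$ branches. The appearance of $\mathcal G$ in its deformation theory is known; see [LP].

**Lemma 5.1.** *Let $R$ have multiplicity 5, embedding dimension 4 and type $\tau\le2$. Let $y\in E\setminus R$. Then the deformation space of $C_y$ is smooth or equivalent to $(\mathcal G,0)$. The second alternative holds if $\tau=1$. In particular, $s(C_y)\le4$.*

*Proof.* Let $t\in\mathfrak m$ generate $I_\nu$. The algebra $B=R/tR$ has Hilbert function $(1,3,1)$. It is therefore determined by a ternary quadratic form, of rank $4-\tau$.

Suppose $\tau=1$. Then $R$ is Gorenstein of codimension 3 with five equations. These are the submaximal Pfaffians of an alternating $5\times5$ matrix $\Phi$ vanishing at the origin [BE]. The deformations of $R$ are exactly those obtained by deforming $\Phi$ [Kl], so $R$ is unobstructed.

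Choose a versal linear family of matrices that includes all constant perturbations. The total space of the resulting family of curves is the preimage of $\mathcal G$ under the submersion $(\Phi',x')\mapsto\Phi'(x')$. The space $\mathbb V$ is a line bundle over it. So Lemma 4.1 gives the claim, in this case for $y=0$ as well.

Suppose $\tau=2$. Then $B=\mathbb C[u,v,z]/J$ with $J=(u^2,v^2,z^2,uz,vz)$. The linear syzygies force any $\psi\in\operatorname{Hom}(J,B)$ to take values in the maximal ideal and to satisfy
$$u\psi(uz)=v\psi(vz)=u\psi(z^2)=v\psi(z^2)=0,\qquad v\psi(uz)=u\psi(vz).$$
Thus $\dim\operatorname{Hom}(J,B)\le20-5=15$. Monomial ideals are smoothable, so $\operatorname{Hilb}^5(\mathbb A^3)$ is smooth at $J$. Hence $B$ is unobstructed. So is $R$, which is a deformation of $B$ over $\mathbb C[[t]]$.

Consider deformations of $R$ together with a section $\sigma$, a linear form on $\sigma^*\omega$, and a lift of $t$ vanishing on $\sigma$. Forgetting $t$ is formally smooth.

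Reduction modulo $t$ gives a deformation of $B$ with a section and a linear form, because $\omega_B=\omega/t\omega$. This operation is also formally smooth. Indeed, for a surjection $A'\to A$ of Artin rings, one must lift a finite free algebra from $A[[t]]\times_AA'$ to $A'[[t]]$. This is possible because $B$ is unobstructed.

So, up to equivalence, the germ $(\mathbb V,y)$ depends only on $B$ and a nonzero linear form on $\omega_B\otimes_B\mathbb C$. We may therefore assume $R=X_4\vee L$.

For this ring, $y$ takes a common value at the origins of the first four branches. If its value on the fifth is different, then $C_y$ has a node and one of $X_5$, $X_4\vee L$. All of these are unobstructed. Otherwise $C_y$ has the single singularity $X_5\vee L$, which is covered by the case $\tau=1$, $y=0$. ∎

An exceptional singularity has an active smooth branch. Contracting it and using §5.1 gives the following.

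**Corollary 5.2.** *The deformation space of an exceptional singularity is smooth or equivalent to $(\mathcal G,0)$. The second alternative holds if $k=6$. In particular, $s\le4$.*

### 5.3. The remaining singularities

Let $R$ be non-regular and $y\in E\setminus R$. Let $r$ be the number of distinct values $y_i(0)$. Then $C_y$ has $r$ singularities $R^{(j)}$, each with one new smooth branch. Write $m_j,c_j,g_j,d_j$ for their invariants.

On $C_y$, the old branch $i$ has multiplicity
$$\nu_i'=\min\bigl(\nu_i,\operatorname{ord}(y_i-y_i(0))\bigr).$$
Put $a=|\nu|-|\nu'|$, so that $0\le a\le\rho$.

The idempotents separating the values of $y$ lie in $E$. So $\mathfrak m$ is the direct sum, over $j$, of the ideals of the new branches in $R^{(j)}$. It follows that $\sum g_j=g$, and hence
$$\sum(m_j-1)=m-a,\qquad\sum c_j=c+a,\qquad\sum d_j=d_R+2-a. \tag{10}$$

Let $P_{r,a}\subset P$ be the locus with given $r$ and $a$. Its elements come from finitely many spaces $(\mathbb C^r+I_{\nu'})/\mathfrak m$, each of dimension $r+a+c$. Dividing by constants and scalars gives
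$$\dim P_{r,a}\le r+a+c-2. \tag{11}$$
Let $P'\subset P$ be the locus where all $m_j\le5$. Since every $m_j\ge2$, equation (10) gives
$$r+a\le m-4\quad\text{on }P\setminus P'. \tag{12}$$

**Lemma 5.3.** *Suppose that $c=0$ and $\rho\le3$, or that $c=1$ and $\rho\le1$. Then*
$$w(P')+2o(R)\le d_R-2+c.$$

*Proof.* We first show that $\sum o(R^{(j)})\ge o(R)$. This is clear if $c=0$, so let $c=1$ and hence $a\le1$.

The product of the orbits of the $R^{(j)}$ maps onto $GR$, by summing the ideals of the new branches. If $a=1$, rescaling a new branch moves one $R^{(j)}$ within a fibre of this map. So the product has dimension at least $\dim GR+a$. Subtracting $\sum c_j=c+a$ proves the claim.

For $y\in P'$, Lemma 3.1 and (5) give $s(R^{(j)})+2o(R^{(j)})\le d_j-c_j-2$. Summing and using (10), we obtain
$$s(C_y)+2o(R)\le d_R+2-2a-c-2r.$$
Now add twice the bound (11). ∎

**Proposition 5.4.** *Every non-exceptional singularity in (8) satisfies $s(R)+2o(R)\le d_R-3$.*

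*Proof.* **Case 1: $m=6$, $c=0$.** Here $\tau=5$. By (11) and (12), the set $P\setminus P'$ is finite. Lemmas 4.2(b) and 5.3 give $s(R)\le d_R-4$.

**Case 2: $m=6$, $c=1$, $k\le4$, and every smooth branch is active.** This forces $\nu=(2,1,1,1,1)$ and $k=4$, with the first branch inactive. So $d_R=13$ and $o(R)=2$, and we must prove $s(R)\le6$.

Write $u_i'$ for $u_i'(0)$. After rescaling coordinates,
$$\mathfrak m=\{u\in\mathfrak n:u_1'=0,\ u_2'+u_3'+u_4'+u_5'=0\}.$$
The ring $E$ consists of the $y$ with $y_2(0)=\dots=y_5(0)$, so $P$ is a plane. Points with $r=2$ lie in $P'$, and $w(P')\le8$ by Lemma 5.3.

The points with $r=1$ form the line $\mathbb P(\mathfrak n/\mathfrak m)$. Outside a set $Z$ of two points on it, $R_y$ is isomorphic to the singularity with six branches defined by
$$u_1'=u_6'=u_2'+u_3'+u_4'+u_5'.$$
Contracting branch 2 gives the singularity $R''$ with five smooth branches defined by $u_1'=u_6'=u_3'+u_4'+u_5'$.

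The linear parts of $R''$ form a 3-dimensional space. Their products span a hyperplane in the quadratic parts. So $R''$ has embedding dimension 4. Only scalar diagonal matrices preserve the space of linear parts, so $R''$ has type 2. Also $z_2\notin R_y$, so the branch is attached along a nonzero class. Lemma 5.1, applied to $R''$, gives $s(R_y)\le4$.

Thus $w(P\setminus Z)\le\max(8,2+4)=8$. Lemma 4.2(b) gives $s(R)\le6$.

**Case 3: $m=6$, $c=1$, $k\le4$, and some smooth branch is inactive.** We must prove $s(R)\le d_R+1-2k$. We use descending induction on $k$.

Write $R=R'\vee L$, so that $d_{R'}=d_R-2$, and form $P$ for $R'$. Lemma 5.3 and (9) give $w(P')\le d_R+1-2k$.

By (12), the only point outside $P'$ has $r=1$ and $a=0$. It is the line $I_\nu/\mathfrak m$ of $R'$. The corresponding singularity $R'_y$ has $m=6$, $c=1$, the same $\rho$ as $R$, and invariant $k+1$.

If $k=4$, Corollary 5.2 gives $s(R'_y)\le4\le d_R-7$. If $k<4$, induction or Case 2 gives $s(R'_y)\le d_R-1-2k$. Lemma 4.2(a) completes this case.

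**Case 4: $m=7$, $c=0$.** Write $R=R'\vee L$ and form $P$ for $R'$. Here $d_{R'}=10+\rho$, and we need $w(P)\le9+\rho$.

Lemma 5.3 gives $w(P')\le8+\rho$. By (11) and (12), the set $P\setminus P'$ is finite, and its points are of two kinds.

* If $(r,a)=(2,0)$, then $C_y$ has a node and a singularity from Case 1. So $s(C_y)\le6+\rho$.
* If $(r,a)=(1,1)$, then $C_y$ has one singularity, with $m=6$, $c=1$ and $\rho=0$. Case 3 or Corollary 5.2 gives $s(C_y)\le9$.

Lemma 4.2(a) completes the proof. ∎

## 6. Proof of the Theorem

Let $3\le d\le13$, and let $\mathcal L$ and $F=F(\mu,g)$ be as in Proposition 2.1. We must show that $\mathcal H^{d-2}IC(\mathcal L)_0=0$. Let $U\subset F$ be the set of exceptional singularities.

**Step 1: the estimate outside $U$.** For every $F$ of discriminant order $3\le d\le13$, we claim that
$$w(F\setminus U)\le d-3. \tag{13}$$
Corollary 3.3 handles $m\le5$. For $m\ge6$ and $n=m$, use Proposition 5.4 and the dimension count in §5.1.

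If $m\ge6$ and $n>m$, then (3) and (8) give $c=0$ or $n=m+1$. The correction term in Lemma 3.2 is then zero, so $w\le d_R-3\le d-3$. This proves (13).

If $U$ is empty, (2) and Proposition 2.1 finish the proof.

**Step 2: the exceptional locus.** By (3), $U$ is nonempty only in the following cases, up to the order of the branches.

| $d$ | $\mu$ | $g$ | $\nu$ on $U$ |
|---|---|---|---|
| 12 | $(1^6)$ | 1 | $(1^6)$ |
| 13 | $(2,1^5)$ | 1 | $(1^6)$ |
| 13 | $(2,1^4)$ | 2 | $(2,1^4)$ |

In each case, the hyperplanes $\mathfrak m\subset I_\nu$ containing $I_\nu^2+\mathbb Cz^\mu$ form a closed subvariety $\Pi\cong\mathbb P^4$ of $F$. The set $U$ is the complement in $\Pi$ of finitely many linear subspaces of dimension at most 2. So $U$ is simply connected, and $H^i_c(U)=H^i(\mathbb P^4)$ for $i\ge6$.

The points with $k=6$ are dense in $U$, and by Corollary 5.2 they are singular points of $\mathcal Y$. Hence all points of $U$ are singular. By Corollary 5.2 again, $\mathcal Y$ is equivalent to $(\mathcal G,0)$ at every point of $U$.

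In particular, $\mathcal Y$ is locally irreducible along $U$. So $U$ is either disjoint from $Y$ or contained in it. In the first case, (13) finishes the proof.

In the second case, the cohomology sheaves of $IC_Y|_U$ are rank one local systems in degrees 0 and 4. They are constant because $U$ is simply connected. Therefore $H^j_c(U,IC_Y)=H_c^{j-4}(U)$ for $j\ge9$, which gives
$$H^{10}_c(U,IC_Y)=\mathbb Q,\qquad H^{11}_c(U,IC_Y)=0,\qquad H^{12}_c(U,IC_Y)=\mathbb Q. \tag{14}$$

**Step 3: $d=13$.** By (13) and (14), the group $H_c^{11}(-,IC_Y)$ vanishes on each of $F\setminus\Pi$, $U$ and $\Pi\setminus U$. Hence $H^{11}(F,IC_Y)=0$, as required.

**Step 4: $d=12$.** Here $F=\Pi$, and (13) and (14) give
$$\dim H^{10}(F,IC_Y)\le1,\qquad\dim H^{12}(F,IC_Y)=1. \tag{15}$$
The product of the tuple is 1, so $b=12$. Restrict $Y$ to connected covers, and put $K=R\pi_*IC_Y$ on $\operatorname{Sym}^{12}\mathbb A^1$. Its stalk at $12\cdot0$ is $R\Gamma(F,IC_Y)$. Let $\Gamma$ be the line of divisors $12\cdot x$.

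Consider a divisor $\sum d_ix_i$ outside $\Gamma$. Every factor of its fibre has discriminant order $d'\le11$, so it has no exceptional members. It therefore has $w\le\max(0,d'-2)$. For $d'\ge3$ this follows from (13). For $d'\le2$ the factor consists of a single regular ring or a node.

Thus the stalk of $K$ vanishes above degree $\sum\max(0,d_i-2)$. For a non-reduced divisor, this is less than the codimension $\sum(d_i-1)$ of its stratum. Since $K[12]$ is Verdier self-dual, $K$ is an intersection complex outside $\Gamma$. The decomposition theorem and translation invariance now give
$$K=IC(\mathcal L')\oplus\bigoplus_j\mathbb Q_\Gamma[-j]^{\oplus h_j},$$
where $\mathcal L$ is a summand of the local system $\mathcal L'$. Self-duality gives $h_j=h_{22-j}$.

The support condition gives $\mathcal H^{12}IC(\mathcal L')_0=0$. So (15) implies $h_{12}=1$, and hence $h_{10}=1$. The first bound in (15) then forces $\mathcal H^{10}IC(\mathcal L')_0=0$.

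We have shown that $\Lambda^w_N$ has no minimal relations in degrees $3,\dots,13$. Hence $\Lambda_N\to\Lambda_N^w$ is bijective through degree 13. By twist equivalence, so is $\mathcal E_N\to\mathcal B_N$. ∎

**Remark.** The variety $F((1^6),2)$ has discriminant order 14. It contains the Grassmannian of codimension 2 subspaces of $\mathfrak n/(\mathfrak n^2+\mathbb Cz^\mu)\cong\mathbb C^5$, whose real dimension is $12=d-2$. This fibre corresponds to $N=6$, degree 14 and trivial $S_6$-degree, which is exactly where Zhang's element lies. It suggests that his relation is the class of this Grassmannian. We do not prove that here.
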